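\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\FS}{{\rm FS}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cQ}{{\mathcal Q}}

\begin{document}
\title[A restricted Hindman theorem]{Sums of bounded length\\
and a restricted Hindman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an abstract theorem that converts monochromatic arithmetic
progressions into infinite sequences whose sums of bounded length are
monochromatic. We use it to construct, for each $k\geq 2$, a set $S$ of
positive integers with two properties. For each finite coloring of $S$
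there is an infinite sequence all of whose sums of at most $k$ terms lie
in $S$ and have one color. On the other hand, no $k+1$ numbers have all
their sums in $S$. This answers the question on sparse versions of
Hindman's theorem from the problem list of Hindman, Leader, and Strauss,
and it extends the restricted finite union theorem of Ne\v{s}et\v{r}il and
R\"odl to infinite sequences.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\subsection{A transfer theorem and its applications}\label{Su:trans}

We study the part of Hindman's theorem that concerns sums of at most $k$
terms of an infinite sequence. The paper makes two points. First, in a
simple algebraic setting, this statement follows from a finite pigeonhole
principle, namely the existence of monochromatic $k$-term arithmetic
progressions. Second, the deduction carries sparseness along. If the
progressions are found in a sparse set, then so are the sums. The outcome
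is the restricted Hindman theorem stated in Subsection~\ref{Su:restr}.

Here is the idea in informal terms. We view numbers as finite sets, and we
let the largest element of a set encode a family of disjoint blocks. The
rank of the set is the number of these blocks that make up its odd part.
In a sum
\[
x_{n_1}+\cdots+x_{n_l},\qquad n_1<\cdots<n_l,
\]
only the code of the last term is read. Suppose that each term cuts itself
into $a$ blocks and cuts each earlier term into $d$ blocks. Then the sum
has rank $a+(l-1)d$. We show that, given a coloring, the terms can be
chosen so that the color of such a sum is a function of its rank, and that
this function does not depend on $a$ and $d$.

The method has parallels with Solecki's abstract approach to finite Ramsey
theory \cite{So13}. There, a Ramsey statement is derived from a pigeonhole
principle with the help of a truncation that commutes with the algebraic
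operations. Colors are fixed over one fiber of the truncation at a time,
and statements are moved between structures by interpretations. We borrow
this terminology and use two truncations. Our auxiliary objects are pairs formed by a
set and a partition, named after the connections in the self-dual Ramsey
theorem of \cite{So13}. The theorems of \cite{So13} produce finite
configurations, so we cannot quote them. We prove the abstract theorem that
we need using ultrafilters.

The sections have the following content.

Section~\ref{S:ult}: We collect standard facts on semigroups of
ultrafilters.

Section~\ref{S:alg}: We introduce two algebraic notions:
\begin{enumerate}
\item[---] {\em split monoids}, which carry two truncations;
\item[---] {\em absorbing systems} of ultrafilters over them.
\end{enumerate}

Section~\ref{S:RP}: We state a Ramsey condition and a pigeonhole condition.
Theorem~\ref{T:main} and Corollary~\ref{C:main} derive the former from the
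latter.

Section~\ref{S:ex}: We construct the absorbing system used in the
applications.

Section~\ref{S:appl}: We prove the restricted Hindman theorem and its
variant for all lengths at once.

Section~\ref{S:pairs}: We show that neither result extends to colorings of
pairs.

Section~\ref{S:pro}: We pose a problem on infinite sets of lengths.

The recursion in Section~\ref{S:RP} descends from the Galvin--Glazer proof
of Hindman's theorem; see \cite{HS12}. Minimal idempotents are combined
with homomorphisms much as in the work of Bergelson, Blass, and Hindman
\cite{BBH94}. The use of idempotents from one minimal right ideal to erase
information stored at the end of a term was suggested by Zelenyuk's
elements of finite order in $\beta\N$ \cite{Ze22}.

\subsection{Restricted Hindman theorem and restricted Ramsey theory}
\label{Su:restr}

We put $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. For a finite or infinite
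sequence $(x_n)$ and a finite set $F$ of indices, let
$x_F=\sum_{n\in F}x_n$, with $x_\emptyset=0$. Set
\[
\FS(x_1,x_2,\dots)=\{x_F\mid F\neq\emptyset\},\qquad
\FS_{\leq k}(x_1,x_2,\dots)=\{x_F\mid 1\leq |F|\leq k\}.
\]
A subset of $\N$ is an {\em IP set} if it includes $\FS(x_1,x_2,\dots)$ for
an infinite sequence in $\N$. The starting point is the theorem of
\cite{Hi74}.

\medskip
\noindent{\bf Hindman's Theorem.} {\em In each finite coloring of $\N$,
some color class is an IP set.}
\medskip

A restricted, or sparse, form of a partition theorem finds the
monochromatic configuration inside a set that omits the next larger
configuration. For van der Waerden's theorem such a form is due to Spencer
\cite{Sp75} and to Ne\v{s}et\v{r}il and R\"odl \cite{NR76}. For sums of
finitely many numbers it comes from \cite{NR86}.

\medskip
\noindent{\bf Ne\v{s}et\v{r}il--R\"odl Theorem.} {\em For each $k$ there is
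$S\subseteq\N$ that includes no set $\FS(y_1,\dots,y_{k+1})$ and is such
that each finite coloring of $S$ has a monochromatic set
$\FS(x_1,\dots,x_k)$.}
\medskip

Leader and Russell \cite{LR06} treated general finite partition regular
systems. Hindman, Leader, and Strauss \cite{HLS03} list the infinite case
as open. Is there a set in which each finite coloring has a monochromatic
$\FS_{\leq k}(x_1,x_2,\dots)$, but which includes no
$\FS_{\leq k+1}(y_1,y_2,\dots)$? To our knowledge, this has been open even
when $k=2$ and the set is only required not to be an IP set. The density
theorem of Kra, Moreira, Richter, and Robertson \cite{KMRR24} does not
apply, as it yields pairwise sums only after a shift.

We answer the question positively for all $k$, and we exclude even the
finite configuration on $k+1$ numbers. The proof is in
Subsection~\ref{Su:proof}.

\medskip
\noindent{\bf Restricted Hindman Theorem.} {\em For each $k\geq 2$ there is
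$S\subseteq\N$ such that
\begin{enumerate}
\item[(i)] for each finite coloring of $S$ there are $x_1<x_2<\cdots$ for
which $\FS_{\leq k}(x_1,x_2,\dots)$ is a monochromatic subset of $S$;
\item[(ii)] there are no $y_1,\dots,y_{k+1}\in\N$ with
$\FS(y_1,\dots,y_{k+1})\subseteq S$.
\end{enumerate}}
\medskip

The Ne\v{s}et\v{r}il--R\"odl theorem is recovered by keeping the first $k$
terms of the sequence. In Theorem~\ref{T:all}, we also find a single set
that satisfies (i) for all $k$ and is not an IP set.

Question~12 of \cite{HLS03} asks for a proof of the statement on
$\FS_{\leq 2}$ that does not also prove Hindman's theorem. Our results
separate the two statements as properties of subsets of $\N$. Since the
proofs use idempotent ultrafilters, they do not separate them in the sense
of reverse mathematics.

\subsection{Pairs}

Hindman's theorem has a version for colorings of pairs of sums, which is a
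case of the Milliken--Taylor theorem. That version cannot be restricted.
The following is proved as Theorem~\ref{T:pairs}.

\medskip
\noindent{\bf Coloring of Pairs Theorem.} {\em If $S\subseteq\N$ is not an
IP set, then there is a $2$-coloring of $\N\times\N$ such that for no
sequence $x_1<x_2<\cdots$ in $S$ do all the pairs $(x_i,x_j+x_l)$ and
$(x_i+x_j,x_l)$, with $i<j<l$, have one color.}

\section{The language of ultrafilters}\label{S:ult}

The material in this section can be found in \cite[Chapters 1--4]{HS12}.

Let $(Z,+,0)$ be a commutative monoid. The compact space of ultrafilters on
$Z$ is denoted by $\beta Z$, and points of $Z$ are identified with
principal ultrafilters. For $p\in\beta Z$, a statement holds for
{\em $p$-most} $z$ if the set of $z$ satisfying it is in $p$. Addition is
extended to $\beta Z$ by
\[
A\in p+q\iff \hbox{for $p$-most $z$, for $q$-most $z'$, }\; z+z'\in A.
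\]
This operation is associative, but in general it is not commutative. It has
$0$ as its identity, and $p\mapsto p+q$ is continuous for each $q$. For
$m\in\N$, we write $mp$ for the sum of $m$ copies of $p$. For $z\in Z$ and
$p,q\in\beta Z$, we have
\begin{equation}\label{E:most}
A\in z+p+q\iff A\in z+t+q\;\hbox{ for $p$-most }t.
\end{equation}

A function $f\colon Z\to\beta X$ is extended to $\beta Z$ by declaring that
$A\in f(p)$ if $A\in f(z)$ for $p$-most $z$. If $f\colon Z\to X$ is a
homomorphism of monoids, then so is its extension
$f\colon\beta Z\to\beta X$.

Let $T$ be a semigroup. A non-empty set $R\subseteq T$ is a {\em right
ideal} if $R+T\subseteq R$. Left ideals are defined symmetrically.

\begin{lemma}\label{L:ideal}
Let $T$ be a non-empty closed subsemigroup of $\beta Z$.
\begin{enumerate}
\item[(i)] Each right ideal of $T$ includes a minimal right ideal.
\item[(ii)] If $R$ is a minimal right ideal and $L$ is a left ideal of $T$,
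then $R\cap L$ contains an idempotent.
\item[(iii)] If $R$ is a minimal right ideal and $p\in R$, then $p+T=R$,
and $e+p=p$ for each idempotent $e\in R$.
\end{enumerate}
\end{lemma}

Points (i) and (ii) are contained in
\cite[Corollary 2.6 and Theorem 2.7]{HS12}. For (iii), note that $p+T$ is a
right ideal included in $R$, and that $p\in R=e+T$ gives $e+p=p$.

\section{Algebraic structures}\label{S:alg}

The definitions of this section are accompanied by one running example,
which leads to the restricted Hindman theorem.

\subsection{Split monoids}

\begin{definition}
A {\em split monoid} is a product $Z=X\times Y$ of two commutative monoids,
together with the {\em truncations}
\[
\partial_1(x,y)=(x,0)\;\hbox{ and }\;\partial_2(x,y)=(0,y).
\]
\end{definition}

Both truncations are homomorphisms, so they extend to homomorphisms of
$\beta Z$. We identify $X$ with $X\times\{0\}$. Thus, $\partial_1$ maps
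$\beta Z$ to $\beta X$.

\medskip
\noindent{\bf Example 1.} Let $X=\N\cup\{0\}$ with addition. Let $O$ be the
set of odd elements of $\N$. Let $Y$ consist of all finite families of
non-empty finite subsets of $O$, with union of families as the operation.
We call $\cR\in Y$ a {\em partition} if its members are pairwise disjoint.
The empty family is a partition.

We identify a finite set $s\subseteq\N$ with the number $\sum_{i\in s}3^i$,
and we let $D\subseteq X$ be the set of these numbers. Expressions such as
$\max x$, $|x|$, and $x\cap O$, for $x\in D$, refer to this identification.
No carries occur when two elements of $D$ are added in base $3$. Hence, for
$x,x'\in D$,
\begin{equation}\label{E:disj}
x+x'\in D\iff x\cap x'=\emptyset,
\end{equation}
and in that case $x+x'=x\cup x'$.

Let $m\geq 0$. A pair $(x,\cR)\in D\times Y$ is a {\em connection of rank
$m$} if $\cR$ is a partition and $x\cap O$ is the union of exactly $m$
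members of $\cR$. The remaining members of $\cR$ are then disjoint from
$x$. Let $Z_m$ be the set of connections of rank $m$. The {\em support} of
$(x,\cR)\in D\times Y$ is $x\cup\bigcup\cR$. If $z\in Z_m$ and $z'\in Z_n$
have disjoint supports, then $z+z'\in Z_{m+n}$.

\subsection{Absorbing systems}

\begin{definition}\label{D:abs}
An {\em absorbing system} over a split monoid $Z=X\times Y$ consists of
ultrafilters $v\in\beta Z$ and $\eta_y\in\beta Z$, for $y\in Y$, such that
\begin{enumerate}
\item[(i)] $\partial_1v+\partial_1v=\partial_1v$;
\item[(ii)] $\partial_2v+v=v$;
\item[(iii)] $\eta_y+v=v$ and $\partial_2\eta_y+v=v$, for each $y\in Y$.
\end{enumerate}
The {\em interpretation} given by the system is the function
\[
\iota\colon Z\to\beta X,\qquad \iota(x,y)=x+\partial_1\eta_y.
\]
The {\em derived ultrafilters} of the system are
\[
p_m=\iota(mv)\in\beta X,\qquad m\in\N.
\]
\end{definition}

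The ultrafilter $v$ is not assumed to be idempotent. Condition (i) says
that its multiples cannot be told apart in the first coordinate. One may
think of $\iota$ as appending to $x$ an ending that records $y$. By (iii),
such an ending leaves no trace once it is followed by $v$.

\medskip
\noindent{\bf Example 2.} We continue with Example~1. Since $Y$ is
countable, we can fix a list $\cR_2,\cR_4,\cR_6,\dots$, indexed by the even
numbers, in which each element of $Y$ occurs infinitely often. For
$m\in\N$ and $P\subseteq\N$, put
\[
S_m=\{x\in D\setminus\{0\}\mid \max x\hbox{ is even and }
(x,\cR_{\max x})\in Z_m\}
\]
and
\begin{equation}\label{E:SP}
S_P=\bigcup_{m\in P}S_m.
\end{equation}
The sets $S_m$ are pairwise disjoint. In Section~\ref{S:ex}, we find an
absorbing system with $S_m\in p_m$ for all $m$.

\section{Ramsey and pigeonhole conditions and the abstract theorem}
\label{S:RP}

\subsection{The two conditions}

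Let $k\in\N$. The first condition concerns a subset $S$ of a commutative
monoid $X$. The second one concerns a set $P\subseteq\N$.

\medskip
\noindent{\bf Condition (R$_k$).} {\em For each finite coloring of $S$
there is an infinite sequence $x_1,x_2,\dots$ such that
$\FS_{\leq k}(x_1,x_2,\dots)$ is a monochromatic subset of $S$.}

\medskip
\noindent{\bf Condition (P$_k$).} {\em For each finite coloring of $P$
there are $a,d\in\N$ such that $\{a,a+d,\dots,a+(k-1)d\}$ is a
monochromatic subset of $P$.}

\subsection{One fiber of the truncation}\label{Su:loc}

Fix an absorbing system over $Z=X\times Y$, numbers $a,d,k\in\N$, and sets
\begin{equation}\label{E:Al}
A_l\in p_{a+(l-1)d},\qquad 1\leq l\leq k.
\end{equation}
We pull these sets back to $Z$ along the interpretation by letting
\[
B_l=\{z\in Z\mid A_l\in\iota(z)\}.
\]
For $0\leq j\leq k$, call $z\in Z$ {\em $j$-good} if
\[
B_l\in z+\bigl(a+(l-1-j)d\bigr)v\quad\hbox{ for all $l$ with }j<l\leq k.
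\]
By \eqref{E:Al} and the definition of $p_m$, the identity of $Z$ is
$0$-good.

\begin{lemma}\label{L:good}
Let $z$ be $j$-good.
\begin{enumerate}
\item[(i)] If $q+v=v$, then $z+t$ is $j$-good for $q$-most $t$.
\item[(ii)] If $j<k$, then $z+t$ is $(j+1)$-good for $dv$-most $t$.
\item[(iii)] If $j<k$, then $z+t\in B_{j+1}$ for $av$-most $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), we have $q+mv=mv$ for each $m\in\N$, and we apply \eqref{E:most} to
each of the finitely many sets $B_l$. For (ii), we apply \eqref{E:most}
after writing, for $j+1<l\leq k$,
\[
\bigl(a+(l-1-j)d\bigr)v=dv+\bigl(a+(l-2-j)d\bigr)v.
\]
Point (iii) is the case $l=j+1$ of the definition.
\end{proof}

The next lemma loosely resembles the localized pigeonhole principle of
\cite{So13}. It handles finitely many points in a single fiber of
$\partial_2$.

\begin{lemma}\label{L:loc}
Let $y\in Y$. Let $E$ be a finite set of pairs $(x,j)$ such that $x\in X$,
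$0\leq j<k$, and $(x,y)$ is $j$-good. There is $(x',y')\in Z$ such that,
for all $(x,j)\in E$,
\begin{enumerate}
\item[(a)] $(x,\,y+y')$ is $j$-good;
\item[(b)] $(x+x',\,y+y')$ is $(j+1)$-good;
\item[(c)] $x+x'\in A_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the set of all $u\in Z$ such that, for each $(x,j)\in E$,
\begin{equation}\label{E:u}
(x,y)+\partial_2u\hbox{ is $j$-good}\quad\hbox{and}\quad
(x,y)+u\hbox{ is $(j+1)$-good}.
\end{equation}
Definition~\ref{D:abs}(ii) gives $\partial_2(dv)+v=v$. So $U\in dv$ by
Lemma~\ref{L:good}(i) and (ii). Let $W$ be the set of all $w\in Z$ such
that
\[
(x,y)+w\in B_{j+1}\quad\hbox{ for each }(x,j)\in E.
\]
By Lemma~\ref{L:good}(iii), $W\in av$.

By Definition~\ref{D:abs}(i), we have
$\partial_1(dv)=\partial_1v=\partial_1(av)$. The sets $\partial_1U$ and
$\partial_1W$ both belong to this ultrafilter, so they intersect. Thus, we
can pick
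\[
u=(b,y_1)\in U\;\hbox{ and }\;w=(b,y_2)\in W
\]
with the same first coordinate. Put $y^*=y+y_2$. For $(x,j)\in E$, we have
$(x+b,y^*)\in B_{j+1}$, which means that
\[
A_{j+1}\in x+b+\partial_1\eta_{y^*}.
\]
The element $y^*$ does not depend on $(x,j)$. Therefore, for
$\eta_{y^*}$-most $t$ and all $(x,j)\in E$,
\begin{equation}\label{E:t1}
x+b+\partial_1t\in A_{j+1}.
\end{equation}
By \eqref{E:u}, Definition~\ref{D:abs}(iii), and Lemma~\ref{L:good}(i), for
$\eta_{y^*}$-most $t$ and all $(x,j)\in E$,
\begin{equation}\label{E:t2}
\begin{split}
&(x,y)+\partial_2u+\partial_2t\;\hbox{ is $j$-good, and}\\
&(x,y)+u+t\;\hbox{ is $(j+1)$-good}.
\end{split}
\end{equation}
Fix $t$ satisfying \eqref{E:t1} and \eqref{E:t2}, and let $(x',y')=u+t$.
Then \eqref{E:t2} gives (a) and (b), while \eqref{E:t1} gives (c).
\end{proof}

\subsection{From progressions to sums}

\begin{theorem}\label{T:main}
Let $p_m$, $m\in\N$, be the derived ultrafilters of an absorbing system
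over $X\times Y$. Let $a,d,k\in\N$, and let $A_l\in p_{a+(l-1)d}$ for
$1\leq l\leq k$. There is an infinite sequence $x_1,x_2,\dots$ in $X$ such
that
\[
x_F\in A_{|F|}\quad\hbox{ whenever }1\leq|F|\leq k.
\]
\end{theorem}

\begin{proof}
We use the notation of Subsection~\ref{Su:loc}. We choose
$(x_n,y_n)\in Z$ recursively so that, for each $n\geq 0$,
\begin{equation}\label{E:ind}
(x_F,\,y_1+\cdots+y_n)\hbox{ is $|F|$-good for all }F\subseteq[n]
\hbox{ with }|F|<k.
\end{equation}
For $n=0$, this says that the identity is $0$-good. Assume \eqref{E:ind}
for $n$. Apply Lemma~\ref{L:loc} to $y=y_1+\cdots+y_n$ and
\[
E=\{(x_F,|F|)\mid F\subseteq[n],\ |F|<k\},
\]
and let $(x_{n+1},y_{n+1})$ be the resulting pair. Point (a) of the lemma
gives \eqref{E:ind} at stage $n+1$ for the sets that omit $n+1$. Point (b)
gives it for the sets that contain $n+1$. Point (c) says that
$x_F\in A_{|F|}$ for all $F$ with $\max F=n+1$ and $|F|\leq k$.
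\end{proof}

\begin{corollary}\label{C:main}
Let $p_m$, $m\in\N$, be as above. Let $P\subseteq\N$ and $S\subseteq X$ be
such that $S\in p_m$ for all $m\in P$. If $P$ fulfills {\rm (P$_k$)}, then
$S$ fulfills {\rm (R$_k$)}.
\end{corollary}

\begin{proof}
Given a finite coloring of $S$, color $m\in P$ by the unique color class
that belongs to $p_m$. By (P$_k$), there are $a,d\in\N$ and a color class
$A$ with $A\in p_{a+(l-1)d}$ for all $1\leq l\leq k$. Apply
Theorem~\ref{T:main} with $A_1=\cdots=A_k=A$.
\end{proof}

\section{An example of an absorbing system}\label{S:ex}

From here on, $Z=X\times Y$ is the split monoid of Examples~1 and~2.

\begin{proposition}\label{P:ex}
There is an absorbing system over $Z$ such that $S_m\in p_m$ for each
$m\in\N$.
\end{proposition}

\begin{proof}
For $C\subseteq D\times Y$, let $C^*$ be the closed set of those
$p\in\beta Z$ for which, for each $n$,
\[
\{z\in C\mid\hbox{the support of $z$ is disjoint from }[n]\}\in p.
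\]
Let $\Pi=\{(0,\cR)\mid\cR\hbox{ is a partition}\}$, and recall that $D$ is
identified with $D\times\{\emptyset\}$. Supports are finite. Hence, if
$q\in C^*$ and $z\in D\times Y$, then $q$-most $z'$ have support lying
entirely above the support of $z$. It follows that
\begin{equation}\label{E:grade}
Z_m^*+Z_n^*\subseteq Z_{m+n}^*,
\end{equation}
and that $Z_0^*$, $\Pi^*$, and $D^*$ are closed subsemigroups of $\beta Z$
containing the identity. We also have
\[
\Pi^*\subseteq Z_0^*,\qquad \partial_1Z_m^*\subseteq D^*,\qquad
\partial_2Z_m^*\subseteq\Pi^*.\]
On $\Pi^*$, the truncation $\partial_2$ is the identity map and
$\partial_1$ is constantly $0$.

{\em Two right ideals.} By Lemma~\ref{L:ideal}, fix a minimal right ideal
$R_0$ of $\Pi^*$ and an idempotent $e\in R_0$. Then fix a minimal right
ideal $R$ of $Z_0^*$ included in $e+Z_0^*$. Each $p\in R$ has the form
$e+q$ with $q\in Z_0^*$, and $\partial_2(e+q)=e+\partial_2q$. Therefore,
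\begin{equation}\label{E:R}
e+p=p\;\hbox{ and }\;\partial_2p\in R_0\qquad\hbox{for all }p\in R.
\end{equation}

{\em The ultrafilters $\eta_\cR$.} For $\cR\in Y$, let $L_\cR$ consist of
all $p\in Z_0^*$ containing the set
\[
\{(x,\cQ)\in Z_0\mid x\neq 0\hbox{ and }\cR_{\max x}=\cR\}.
\]
Here $\max x$ is even, since a connection of rank $0$ has
$x\cap O=\emptyset$. The set $L_\cR$ is non-empty, because the displayed
set contains $(\{n\},\emptyset)$ for infinitely many $n$. It is a left
ideal of $Z_0^*$, because $\max(x+x')=\max x'$ when $x'\neq 0$ lies above
$x$. Let $\eta_\cR$ be an idempotent in $R\cap L_\cR$.

By \eqref{E:R}, $\partial_2\eta_\cR$ is an idempotent in $R_0$, so
$\partial_2\eta_\cR+e=e$ by Lemma~\ref{L:ideal}(iii). Using that lemma and
\eqref{E:R} once more, we obtain, for $p\in R$,
\begin{equation}\label{E:eta}
\eta_\cR+p=p\quad\hbox{and}\quad
\partial_2\eta_\cR+p=\partial_2\eta_\cR+e+p=p.
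\end{equation}

{\em The ultrafilter $v$.} Fix $r\in R$. Fix also $o\in D^*$ that contains
the set of singletons $\{n\}$ with $n$ odd. The right ideal
$\partial_1r+o+D^*$ of $D^*$ contains an idempotent. So there is
$g\in o+D^*$ such that
\begin{equation}\label{E:g}
\partial_1r+g\;\hbox{ is idempotent.}
\end{equation}
Since $g\in o+D^*$, we have $x\cap O\neq\emptyset$ for $g$-most $x$. Let
$\gamma$ be the image of $g$ under the function
\[
x\mapsto(x,\{x\cap O\}),
\]
defined on such $x$. Then $\gamma\in Z_1^*$ and $\partial_1\gamma=g$. By
\eqref{E:R}, $\partial_2r+\partial_2\gamma\in R_0$. So
Lemma~\ref{L:ideal}(iii) provides $h\in\Pi^*$ with
\begin{equation}\label{E:h}
\partial_2r+\partial_2\gamma+h=e.
\end{equation}
Define
\[
v=r+\gamma+h.
\]

We check Definition~\ref{D:abs}. We have $\partial_1v=\partial_1r+g$, so
(i) follows from \eqref{E:g}. By \eqref{E:h}, $\partial_2v=e$, and $e+r=r$
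by \eqref{E:R}; this gives (ii). Point (iii) follows from \eqref{E:eta}
with $p=r$.

{\em The derived ultrafilters.} By \eqref{E:grade}, $v\in Z_1^*$, and hence
$Z_m\in mv$. So it suffices to show that $S_m\in\iota(x,\cR)$ for each
$(x,\cR)\in Z_m$. Since $\eta_\cR\in L_\cR$, for
$\partial_1\eta_\cR$-most $x'$ the set $x'$ is non-empty, consists of even
numbers, lies above $x$, and satisfies $\cR_{\max x'}=\cR$. For such $x'$,
\[
(x+x')\cap O=x\cap O\quad\hbox{and}\quad\cR_{\max(x+x')}=\cR,
\]
so $x+x'\in S_m$. Thus, $S_m\in x+\partial_1\eta_\cR=\iota(x,\cR)$.
\end{proof}

\begin{corollary}\label{C:SP}
Let $k\geq 2$. If $P\subseteq\N$ fulfills {\rm (P$_k$)}, then the set $S_P$
of \eqref{E:SP} fulfills {\rm (R$_k$)}, and the sequence in {\rm (R$_k$)}
can be taken strictly increasing.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{P:ex} and
Corollary~\ref{C:main}. By \eqref{E:disj}, the terms of the sequence are
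pairwise disjoint non-empty sets. So they are distinct numbers, and we can
list them in increasing order.
\end{proof}

\section{Applications}\label{S:appl}

It remains to choose $P$. We first describe the trace that sums in $S_P$
leave in $P$.

\subsection{Sums and cubes}

A {\em $k$-cube} is a set of the form
\[
\Bigl\{a+\sum_{i\in I}d_i\Bigm| I\subseteq[k]\Bigr\},
\]
where $a,d_1,\dots,d_k\in\N$. The numbers $d_i$ need not be distinct.

\begin{lemma}\label{L:cube}
Let $k\in\N$ and $P\subseteq\N$. Assume that
$\FS(y_1,\dots,y_{k+1})\subseteq S_P$. Then $y_1,\dots,y_{k+1}$ are
pairwise disjoint non-empty sets. If they are listed so that $y_{k+1}$ has
the largest maximum, then $P$ includes a $k$-cube with $d_i\leq|y_i|$ for
each $i\in[k]$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{E:disj}. Let
$\cR=\cR_{\max y_{k+1}}$. For each $I\subseteq[k]$, the set $y_{k+1}+y_I$
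belongs to $S_P$ and has the same maximum as $y_{k+1}$. So $\cR$ is a
partition, and $(y_{k+1}+y_I)\cap O$ is the union of $m_I$ members of $\cR$
for some $m_I\in P$.

Comparing $I=\emptyset$ with $I=\{i\}$, we see that $y_i\cap O$ is the
union of some number $d_i\leq|y_i|$ of members of $\cR$. Each element of
$S_P$ meets $O$, so $d_i\geq 1$. By disjointness,
$m_I=m_\emptyset+\sum_{i\in I}d_i$ for each $I$.
\end{proof}

\subsection{Progressions without cubes}

We need a set that fulfills (P$_k$) and includes no $k$-cube. A progression
with $k+1$ terms is a $k$-cube, so this requirement is stronger than the
restricted van der Waerden theorem. We meet it by a deletion argument based
on the following result of Conlon and Gowers \cite{CG16} and Schacht
\cite{Sc16}. By $[n]_\theta$ we denote the random subset of $[n]$ that
contains each point independently with probability $\theta$.

\medskip
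\noindent{\bf Random Szemer\'edi Theorem.} {\em For $k\geq 3$ and
$\delta>0$ there is $C>0$ with the following property. If
$\theta=Cn^{-1/(k-1)}$, then, with probability tending to $1$ as
$n\to\infty$, each subset of $[n]_\theta$ of size at least
$\delta|[n]_\theta|$ includes a non-constant $k$-term arithmetic
progression.}

\begin{lemma}\label{L:fin}
For $k\geq 2$ and $r\in\N$, there is a finite set $P_r\subseteq\N$ that
includes no $k$-cube and is such that each $r$-coloring of $P_r$ has a
monochromatic non-constant $k$-term arithmetic progression.
\end{lemma}

\begin{proof}
For $k=2$, take $P_r=\{3,3^2,\dots,3^{r+1}\}$. It includes no $2$-cube.
Indeed, $a+d_1+d_2$ is larger than each of $a+d_1$ and $a+d_2$ and smaller
than their sum, which is impossible for powers of $3$.

Let $k\geq 3$. A vector $\bar d\in\N^k$ determines an equivalence relation
on subsets of $[k]$, called its {\em pattern}, in which $I$ and $J$ are
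equivalent if $\sum_{i\in I}d_i=\sum_{i\in J}d_i$. Fix the pattern of some
$\bar d\in\N^k$, and let $m$ be the number of its classes. Thus, each cube
with this pattern has $m$ points. Let $V\subseteq{\mathbb Q}^k$ be the
space of solutions of all the equalities in the pattern, and let
$\rho=\dim V\geq 1$. We claim that
\begin{equation}\label{E:count}
m\geq\rho(k-1)+2.
\end{equation}

Let $f_1,\dots,f_k$ be the coordinate functionals on $V$. They span the
dual of $V$. As $\bar d\in V$, they are non-zero and have exactly $m$
distinct subset sums. Renumber them so that $f_1,\dots,f_\rho$ form a
basis. Let $H_i$ be the set of subset sums of $f_1,\dots,f_i$. Then
$|H_\rho|=2^\rho$ and $H_{i+1}=H_i\cup(H_i+f_{i+1})$. Let
$\rho\leq i<k$. The image of $H_i$ modulo ${\mathbb Q}f_{i+1}$ affinely
spans a space of dimension $\rho-1$. So $H_i$ meets at least $\rho$ lines
parallel to $f_{i+1}$. On each of them, the translate by $f_{i+1}$ of the
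last point of $H_i$ is not in $H_i$. Hence,
$m\geq 2^\rho+\rho(k-\rho)$. Counting subsets of $[\rho]$ of even size
gives $2^{\rho-1}\geq 1+\binom{\rho}{2}$, and \eqref{E:count} follows.

Take $C$ and $\theta$ from the Random Szemer\'edi Theorem for
$\delta=1/(2r)$. An element of $V$ is determined by $\rho$ of its
coordinates. So at most $n^{\rho+1}$ cubes in $[n]$ have our pattern. By
\eqref{E:count}, for large $n$, the expected number of them included in
$[n]_\theta$ is at most
\[
n^{\rho+1}\theta^{\rho(k-1)+2}=C^{\rho(k-1)}n\theta^2=o(n\theta).
\]
There are finitely many patterns, and $n\theta\to\infty$. We apply the
inequalities of Markov and Chebyshev. For large $n$, they give an outcome
$Q$ of $[n]_\theta$ that satisfies the conclusion of the Random Szemer\'edi
Theorem, has at least $n\theta/2$ points, and includes at most $n\theta/4$
$k$-cubes.

Let $P_r$ be obtained from $Q$ by deleting a point from each of these
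cubes. Then $|P_r|\geq|Q|/2$. So each $r$-coloring of $P_r$ has a class of
size at least $\delta|Q|$, and this class includes the required
progression.
\end{proof}

\begin{lemma}\label{L:P}
For each $k\geq 2$, there is $P\subseteq\N$ that fulfills {\rm (P$_k$)} and
includes no $k$-cube.
\end{lemma}

\begin{proof}
Take the sets $P_r$ from Lemma~\ref{L:fin}. Let $M_1=1$, choose integers
$M_{r+1}>2M_r\max P_r$, and put
\[
P=\bigcup_{r\in\N}M_rP_r.
\]
Clearly, $P$ fulfills (P$_k$). Suppose that $P$ includes a $k$-cube with
points $c_I=a+\sum_{i\in I}d_i$. Let $r$ be such that $c_{[k]}\in M_rP_r$.
Each point of the cube either belongs to $M_rP_r$ or is smaller than
$M_r/2$. As $P_r$ includes no $k$-cube, the second case occurs, so
$a<M_r/2$. Now
\[
c_{\{1\}}+c_{[k]\setminus\{1\}}=a+c_{[k]}.
\]
The right-hand side exceeds $M_r$ and is congruent to $a$ modulo $M_r$.
Hence, exactly one term on the left is divisible by $M_r$. The other one is
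smaller than $M_r/2$ and congruent to $a$, so it equals $a$. But both terms
exceed $a$, since $k\geq 2$. This is a contradiction.
\end{proof}

\subsection{The restricted Hindman theorem}\label{Su:proof}

\begin{theorem}\label{T:restr}
For each $k\geq 2$, there is $S\subseteq\N$ that fulfills {\rm (R$_k$)}
with strictly increasing sequences and includes no set
$\FS(y_1,\dots,y_{k+1})$.
\end{theorem}

\begin{proof}
Let $S=S_P$, with $P$ as in Lemma~\ref{L:P}. The first property holds by
Corollary~\ref{C:SP}, and the second one by Lemma~\ref{L:cube}.
\end{proof}

By \eqref{E:disj}, the same $S$, read as a family of finite sets, gives the
analogous theorem for unions of pairwise disjoint sets.

\subsection{All lengths at once}

\begin{theorem}\label{T:all}
There is $S\subseteq\N$ that is not an IP set and has the following
property. Each finite coloring of $S$ has a color class that, for every
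$k$, includes a set $\FS_{\leq k}(x_1,x_2,\dots)$ with $x_1<x_2<\cdots$.
\end{theorem}

\begin{proof}
Let $M_1=1$ and $M_{r+1}=2rM_r+1$. Put $P=\bigcup_rM_r[r]$ and $S=S_P$. By
van der Waerden's theorem, $P$ fulfills (P$_k$) for all $k$. So
Corollary~\ref{C:SP} applies for each $k\geq 2$. Given a finite coloring of
$S$, one color class serves for infinitely many $k$, and therefore for all
$k$.

Suppose that $\FS(y_1,y_2,\dots)\subseteq S$. The sets $y_n$ are non-empty
and pairwise disjoint, so we may assume that their maxima increase. For
each $k$, apply Lemma~\ref{L:cube} to $y_1,\dots,y_{k+1}$. In the resulting
cube, the points
\[
a+d_2+\cdots+d_k\quad\hbox{and}\quad a+d_1+d_2+\cdots+d_k
\]
are distinct elements of $P$. Both are at least $k$, and their distance is
at most $|y_1|$. This is impossible for large $k$, as the gaps between
consecutive elements of $P$ tend to infinity.
\end{proof}

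\section{Pairs, a limiting case}\label{S:pairs}

The sets of Theorems~\ref{T:restr} and~\ref{T:all} lose their partition
property when pairs are colored in place of points. An order coloring of
Sierpi\'nski's type shows that no other choice of the set can avoid this.

\begin{theorem}\label{T:pairs}
For each $S\subseteq\N$, there is a $2$-coloring of $\N\times\N$ with the
following property. If $x_1<x_2<\cdots$ are in $S$ and all the pairs
$(x_i,x_j+x_l)$ and $(x_i+x_j,x_l)$, with $i<j<l$, have one color, then $S$
is an IP set.
\end{theorem}

\begin{proof}
For $n\in\N$, define $\Psi(n)\in\{0,1\}^{\N\cup\{0\}}$ by letting
$\Psi(n)(u)=1$ if and only if $u+n\in S$. Color $(m,n)$ according to
whether $\Psi(m)$ is lexicographically smaller than $\Psi(n)$.

Let $(x_i)$ be as in the statement. By Ramsey's theorem and
diagonalization, we can pass to a subsequence for which there are $\alpha$
and $\alpha'$ with
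\[
\Psi(x_i)\to\alpha\quad\hbox{and}\quad\Psi(x_i+x_j)\to\alpha'
\]
in the product topology, as $i\to\infty$, uniformly in $j>i$. If
$\alpha\neq\alpha'$, then the pairs $(x_i,x_j+x_l)$ and $(x_i+x_j,x_l)$
have different colors for large $i<j<l$. So $\alpha=\alpha'$. It follows
that, for each $u\geq 0$ and all large $i$,
\[
\alpha(u+x_i)=\lim_{j\to\infty}\Psi(x_i+x_j)(u)=\alpha(u)=\Psi(x_i)(u).
\]
Thus, if $\alpha(u)=1$, then $u+x_i\in S$ and $\alpha(u+x_i)=1$ for all
large $i$. Also, $\alpha(0)=1$, since all $x_i$ are in $S$. We can
therefore choose a subsequence $y_1,y_2,\dots$ of $(x_i)$ recursively so
that $y_F\in S$ and $\alpha(y_F)=1$ for each non-empty finite $F$.
\end{proof}

\section{A problem}\label{S:pro}

For $L\subseteq\N$, let $\FS_L(x_1,x_2,\dots)=\{x_F\mid |F|\in L\}$. Call
$L$ {\em restrictable} if there is $S\subseteq\N$ that is not an IP set and
in which each finite coloring has a monochromatic set
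$\FS_L(x_1,x_2,\dots)$. By Theorem~\ref{T:all}, each finite $L$ is
restrictable, while $L=\N$ plainly is not.

\medskip
\noindent{\em Is there an infinite restrictable set $L$ containing $1$ and
$2$?}
\medskip

The method of Corollary~\ref{C:main} does not decide this. For infinite
$L$, the sets $\{a+(l-1)d\mid l\in L\}$, with $a,d\in\N$, form a countable
family of infinite sets. So there is a $2$-coloring of $\N$ in which none
of them is monochromatic.

\end{document}
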